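\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\s}{\mathfrak s}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{The geometric genus and Seiberg--Witten invariant of\\ Newton nondegenerate complete intersections}
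\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sigur\dh sson showed that the geometric genus of a Newton nondegenerate surface singularity in $\C^3$ equals the normalized Seiberg--Witten invariant of its link, if the link is a rational homology sphere. We prove the same equality for all Newton nondegenerate complete intersections in $\C^4$ with such a link, and show that it fails in $\C^5$. In arbitrary codimension, we prove it when some coordinate hyperplane section is irreducible, and for triangular systems whose link has first homology of odd order. It follows that the equality holds for every suspension $z^k=g(x,y)$ with rational homology sphere link, where $g$ may be reducible.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Content}

Section~\ref{s:gen} reviews the Seiberg--Witten invariant conjecture and states our results. Section~\ref{s:br} expresses both sides of the conjecture as sums along the resolution graph. In Section~\ref{s:tree} we cut the exceptional divisor into pieces defined by binomials and one trinomial, and study the resulting tree. Section~\ref{s:semi} shows that a branch on which some coordinate has no zero contributes equally to both sides. What remains of the tree is either a single node, treated in Section~\ref{s:central}, or, in $\C^4$, a chain of nodes, treated in Section~\ref{s:chain}. The proofs are assembled in Section~\ref{s:end}.

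\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $e_i$ for the standard basis, and $\one=\sum e_i$. Monomials are identified with their exponents, and weight vectors with linear functions on exponents. A \emph{binomial} is a pair of monomials $(m,m')$, and its \emph{difference} is $m-m'$. For $S\subset[n]$ put
\[ A_S=\{p\in\Z^n\mid p_i\ge0\text{ for }i\in S\}. \]
The coefficient of $t^k$ in the expansion of $F$ at $0$ is $[t^k]F$.

\section{General theory and statement of results}\label{s:gen}

\subsection{The geometric genus and the Seiberg--Witten invariant}

Let $(X,0)$ be a normal Gorenstein surface singularity whose link $M$ is a rational homology sphere. Take a good resolution $\tilde X$ with exceptional divisor $E=\sum_{v\in\V}E_v$. Its graph $G$ is a tree of rational curves, with degrees $\delta_v$ and selfintersection numbers $-b_v$. Let $-Z_K$ be the divisor of a Gorenstein form $\omega$, and put $\kappa=Z_K-E$, so that $-(\kappa,E_v)=\delta_v-2$. With the sign conventions of \cite{Sig}, set
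\[ \s=\mathbf{sw}^0_M(\sigma_{\rm can})-\frac{Z_K^2+|\V|}{8}. \]
For an integral cycle $l$ put $z_l=\prod_v[t^{-(l,E_v)}](1-t)^{\delta_v-2}$. For $I\subset\V$ define
\begin{align*}
q_I&=\textstyle\sum\{z_l\mid l_v\le\kappa_v\text{ for some }v\in I\},\\
h_I&=\dim\cO_{X,0}/\{g\mid \ord_{E_v}g>\kappa_v\text{ for all }v\in I\}.
\end{align*}

\begin{prop}[Laufer \cite{La}, N\'emethi \cite{N}; see {\cite[2.5, 2.6]{Sig}}]
We have $p_g=h_\V$ and $\s=q_\V$. \qed
\end{prop}

\subsection{The Seiberg--Witten invariant conjecture}

N\'emethi and Nicolaescu conjectured that $p_g=\s$ \cite{NN1}. This fails for certain superisolated singularities \cite{LMN}. It holds for suspensions of irreducible plane curves \cite{NN3}, for splice quotients \cite{NO}, and for Newton nondegenerate hypersurfaces in $\C^3$ \cite{Sig}. The last result is our starting point.

N\'emethi and Sigur\dh sson found another topological formula for $p_g$ of such hypersurfaces, in terms of path lattice cohomology \cite{NS1}. They extended it to normal Gorenstein nondegenerate divisors in toric threefolds \cite{NS2}. These results on Newton diagrams all concern a single equation.

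\subsection{Statement of results}

\begin{definition}
Let $f_1,\dots,f_{n-2}\in\cO_{\C^n,0}$ define an isolated surface singularity $(X,0)$ lying in no coordinate hyperplane. We call $X$ a \emph{Newton nondegenerate complete intersection} if, for each $\ell\in\R^n_{>0}$, the initial forms $\ini_\ell f_j$ have independent differentials at their common zeros in $(\C^*)^n$. This is Khovanskii's condition, see \cite{Oka}. The $f_j$ need not be convenient. The system is \emph{triangular} if each $f_j$ depends only on $x_1,\dots,x_{j+2}$.
\end{definition}

\begin{thm}\label{thm:main}
Let $(X,0)\subset(\C^n,0)$ be a Newton nondegenerate complete intersection whose link $M$ is a rational homology sphere.
\begin{enumerate}[\bf I.]
\item If $n\le4$, then $p_g=\s$.
\item For arbitrary $n$, we have $p_g=\s$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the set $X\cap\{x_i=0\}$ is irreducible for some $i$;
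\item the system is triangular and $H_1(M,\Z)$ has odd order.
\end{enumerate}
\item The triangular system
\begin{equation}\label{eq:ex}
x_3^2=x_1+x_2,\qquad x_4^2=x_1^3+x_3^7,\qquad x_5^2=x_2^3+x_3^7
\end{equation}
defines such a singularity in $\C^5$ with $\s=p_g+8$. Hence the bound in {\rm I} is optimal, and the parity condition in {\rm II(b)} cannot be omitted.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:susp}
Let $g\in\C\{x,y\}$ be reduced. If the link of $z^k=g(x,y)$ is a rational homology sphere, then $p_g=\s$.
\end{cor}

\begin{rem}
The case $n=3$ is the equality $p_g=\s$ in the main theorem of \cite{Sig}, which we do not use. We make no claim about the computation sequences or the spectrum considered there. For $n\ge5$, our method computes $\s-p_g$ whenever there is a central node (Definition~\ref{def:br}). Systems with $n\ge5$ and no central node are not treated.
\end{rem}

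\section{Counting along branches}\label{s:br}

Cutting the graph to compute $p_g$ and $\s$ goes back to Okuma \cite{Ok}, Braun and N\'emethi \cite{BN2}, and L\'aszl\'o, Nagy and N\'emethi \cite{LNN}. We prove a version adapted to edges.

\subsection{The function of a branch}

Removing an edge $\{v,v'\}$ of $G$ leaves two \emph{branches}. Let $B$ be the one containing $v$. For $\lambda=(\lambda_v,\lambda_{v'})\in\Z^2$ put
\[ c_B(\lambda)=\sum_l\prod_{r\in B}[t^{-(l,E_r)}](1-t)^{\delta_r-2}, \]
where $l$ runs through the integral extensions of $\lambda$ to $B\cup\{v'\}$. The inverse of the intersection matrix of $B$ has negative entries; denote its $(v,v)$ entry by $-\theta_B$. The sum is therefore finite, and it vanishes if $\lambda_v<\theta_B\lambda_{v'}$.

Let $B_i\ni v_i$ be the components of $B\setminus v$, with $v_i$ adjacent to $v$. Then $1/\theta_B=b_v-\sum\theta_{B_i}$. Denoting by $k$ the coefficient at $v_i$, we have
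\begin{equation}\label{eq:rec}
c_B(\lambda)=[t^D]\frac{\prod_i\Delta_i}{1-t},\quad D=b_v\lambda_v-\lambda_{v'},\quad
\Delta_i=(1-t)\sum_kc_{B_i}(k,\lambda_v)t^k .
\end{equation}

\begin{lemma}\label{lem:dual}
\begin{enumerate}[\rm(i)]
\item $c_B(\lambda)+c_B(\kappa-\lambda)=1$.
\item Let $I\subset B$ be connected and contain $v$, and put $\mu=\lambda-\kappa$. If $\mu_v>\max\{0,\theta_B\mu_{v'}\}$, then the terms of $c_B(\lambda)$ with $l_r>\kappa_r$ for all $r\in I$ sum to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $B$. Each $\Delta_i$ is then a Laurent polynomial with $\Delta_i(1)=1$, and passing to $\kappa-\lambda$ replaces it by $t^{\kappa_{v_i}+1}\Delta_i(1/t)$. Since $-(\kappa,E_v)=\delta_v-2$, the two terms in (i) are the sums of the coefficients of $\prod\Delta_i$ in degrees $\le D$ and $>D$.

For (ii), apply \eqref{eq:rec} to the restricted sums. By induction, or by (i) if $B_i\cap I=\emptyset$, we get $\Delta_i(1)=1$ and $\deg\Delta_i\le\kappa_{v_i}+\theta_{B_i}\mu_v+1$. These degrees add up to less than $D+1$.
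\end{proof}

\subsection{Adding a vertex}

\begin{prop}\label{prop:add}
Let $I\subset\V$ be connected, let $v\notin I$ be adjacent to $v'\in I$, and let $B\ni v$, $B'\ni v'$ be the two branches. Put $\Sigma=\{\lambda\mid\lambda_v\le\kappa_v,\ \lambda_{v'}>\kappa_{v'}\}$.
\begin{enumerate}[\rm(i)]
\item $q_{I\cup v}-q_I=\sum_\Sigma c_B=\sum_\Sigma c_Bc_{B'}$.
\item Assume that $c_B$ takes values in $\{0,1\}$. Assume also that, whenever $c_B(\lambda)=1$, some meromorphic function near $E_B=\bigcup_{r\in B}E_r$ is holomorphic off $E$ and is, at $E_v\cap E_{v'}$, a unit times the local monomial with exponent $\lambda$. Then $h_{I\cup v}-h_I=\sum_\Sigma c_B$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:dual}(ii) for $B'$.

For (ii), consider the meromorphic germs $g$ along $E_B$ for which $g\omega$ has poles only on $E_B$. Since $H^1(\tilde X,\Omega^2)=0$, the polar part of $g\omega$ is that of a global form with no other poles. So $h_{I\cup v}-h_I$ is the dimension of the space of these $g$, modulo those of order $>\kappa_v$ on $E_v$. It equals the number of $\lambda\in\Sigma$ occurring as leading exponents at $E_v\cap E_{v'}$, in the lexicographic order with $\lambda_v$ first.

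If $c_B(\lambda)=1$, then $\lambda$ occurs. Suppose that $g$ has leading exponent $\lambda$ and $c_B(\lambda)=0$. Lemma~\ref{lem:dual}(i) provides a function $g'$ with exponent $\kappa-\lambda$. Then $gg'\omega$ has a nonzero period over the small torus around $E_v\cap E_{v'}$. But this torus bounds the plumbed manifold of $B$, on which the form is regular and closed. This contradicts Stokes' theorem.
\end{proof}

\section{Newton diagrams and nondegeneracy}\label{s:tree}

From now on, $X$ is as in Theorem~\ref{thm:main}.

\subsection{The toric resolution and its tree of trinomials}

\begin{block}
Take a regular subdivision of $\R^n_{\ge0}$ refining the dual fans of the $f_j$ and the fan of the blowup of $0$. The strict transform $\tilde X$ is a good resolution, transverse to all orbits \cite[Ch.~III]{Oka}. The toric boundary cuts out the curves $E_v$ and some discs transverse to $E$, which we call \emph{leaves}. Each of these components has a primitive vector $\ell\ge0$ such that $x^p$ has order $\ell(p)$ on it. The vectors $\ell_v$ of the $E_v$ are positive, while those of the leaves have a zero coordinate. Let $\wt_\ell f$ be the minimum of $\ell$ on the support of $f$. Adjunction gives
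\begin{equation}\label{eq:adj}
\sum_j\wt_\ell f_j-\ell(\one)=\begin{cases}\kappa_v&\text{for }E_v,\\-1&\text{for a leaf.}\end{cases}
\end{equation}
Remove from $E_v$ its \emph{punctures}, the points on other components. The result $E_v^\circ$ is a connected component of $\{\ini_{\ell_v}f=0\}$ in the torus $(\C^*)^n/\ell_v(\C^*)$.
\end{block}

\begin{block}\label{bl:T}
We apply the usual toric degeneration, see \cite{St,HK}. Multiply the coefficients on the compact faces of the Newton polyhedra by generic powers of a parameter $s$. This subdivides the compact faces of the Minkowski sum into direct sums of simplices. The cells with no point as a summand are sums of $n-2$ segments, or of a triangle and $n-3$ segments. Their initial systems are smooth, so the system is nondegenerate for small $s\ne0$. Its curves $E_v^\circ$ are glued along annuli from the zero sets of these initial systems. The nondegenerate coefficients form a connected set, over which the punctured curves form locally trivial families. So we can carry this decomposition to the original $E$.

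We obtain a tree $T$. Its ends are the leaves, its \emph{nodes} are the pieces other than annuli, and its edges are the chains of annuli and punctures between them. If $T$ has no node, then $G$ is a string, $X$ is smooth or of type $A$, and $p_g=\s=0$. We exclude this case. The tree carries the following labels.

\begin{enumerate}[(i)]
\item An edge $e$ has one binomial $(m_j,m_j')$ from each $f_j$. The differences form a basis of a lattice $L_e$. Let $\Lambda_e\cong\Z^2$ be $\Z^n/L_e$ modulo torsion, and let $\Pi_e=L_e^\perp\cap\R^n_{\ge0}$.

\item A node $u$ in $E_v$ has the weight $\ell_u=\ell_v$, a trinomial $(m_1,m_2,m_3)$ from one initial form, and a binomial from each of the others. These $n-3$ binomials define $L_u$, $\Lambda_u\cong\Z^3$ and $\Pi_u$ in the same way. The trinomial spans a triangle in $\Lambda_u$. Its \emph{side} $k$, opposite to $m_k$, has some lattice length $t_k$. It gives $t_k$ edges at $u$, labelled by omitting $m_k$.

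\item Since $E_v$ is rational, the triangle has no interior lattice point. Either its side lengths are $1,1,t$, with height one over the last side, or it is \emph{big}, that is, twice a unimodular triangle \cite[4.1]{Sig}.

\item Let $B$ be a branch of $T$ at $e$. Its \emph{direction} $\nu_B$ spans an extreme ray of $\Pi_e$. For a leaf it is the vector of the leaf. If $B$ starts at $u$ and $e$ is on side $3$, it is the ray on which $m_3-m_1$ is negative. By convexity of the subdivision, the two branches at $e$ have different directions.

\item If $t_k>1$, the branches leaving $u$ through side $k$ are called \emph{parallel}. They are isomorphic as labelled trees, because a cell of an edge is a face of at most two cells of nodes.
\end{enumerate}
\end{block}

\begin{block}
We extend the functions $c_B$ to $T$. Let $P$ be a puncture of $E_v$, lying on a component with vector $\ell'$, and let $p\in\Z^n$. If this component starts a branch $B$ of $G$, put $c_P(p)=c_B(\ell'(p),\ell_v(p))$. If it is a leaf, let $c_P$ be the indicator of $\{\ell'\ge0\}$. Choose $\epsilon$ with $\ell_v(\epsilon)=0$, $\ell'(\epsilon)=1$, and put $\Delta_{P,p}=(1-t)\sum_kc_P(p+k\epsilon)t^k$. As $x^p$ has a principal divisor,
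\begin{equation}\label{eq:zv}
z_v(a):=\sum_{l_v=a}z_l=[t^0]\frac{\prod_P\Delta_{P,p}}{(1-t)^2}\qquad\text{if }\ell_v(p)=a.
\end{equation}
For a branch $B$ of $T$, cut off by a loop in $E_v^\circ$, define
\[ c_B(p)=[t^0]\frac{\Delta_{B,p}}{1-t},\qquad \Delta_{B,p}=\prod_{P\text{ on the side of }B}\Delta_{P,p}. \]
By \eqref{eq:rec}, this is independent of the loop and extends the earlier definition. Adding $\xi\in\ker\ell_v$ to $p$ multiplies $\Delta_{B,p}$ by $t^{-N}$, where $N$ is the winding number of $x^\xi$ along the loop. So $c_B$ is a function on $\Lambda_e$, and $\Delta_{B,p}=(1-t)\sum_kc_B(p+k\epsilon)t^k$ if $\epsilon$ has winding number one. For the two branches at $e$ we get
\begin{equation}\label{eq:pair}
z_v(a)=\sum_{\lambda\in\Lambda_e,\ \ell_v(\lambda)=a}c_B(\lambda)c_{B'}(\lambda).
\end{equation}
\end{block}

\subsection{Uncoverable sets}

A set $S\subset[n]$ is \emph{uncoverable} for a list of binomials if no choice of one monomial from each binomial involves all variables of $S$.

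\begin{lemma}\label{lem:ker}
A minimal uncoverable set is the support of a nonzero vector $\nu\ge0$ vanishing on all the differences.
\end{lemma}
\begin{proof}
Otherwise Stiemke's lemma gives a real combination $\sum r_j(m_j-m_j')$ whose restriction to the set is nonnegative and nonzero. Choose $m_j$ if $r_j>0$ and $m'_j$ if $r_j<0$. This covers every variable of the set occurring in these binomials, and there is at least one. By minimality, the other binomials cover the rest.
\end{proof}

\begin{lemma}\label{lem:leaf}
Consider the edge of a leaf with vector $\nu$. Put $S=\supp\nu$ and $J=\{j\mid\nu(m_j)>0\}$. Then $S$ is uncoverable. There is an $i_0\in S$ with $\nu_{i_0}=1$ such that the differences indexed by $J$, restricted to $S\setminus i_0$, form a unimodular square matrix. After inverting the variables outside $S$, the equations $x^{m_j}=x^{m'_j}$, $j\in J$, express each $x_i$, $i\in S$, as a unit times $x_{i_0}^{\nu_i}$.
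\end{lemma}
\begin{proof}
The $f_j$ with $j\in J$ vanish on $\{x_S=0\}$. This space meets $X$ in a curve, so $|J|<|S|$. Since $X$ is smooth at a general point of the curve, a nonzero Jacobian minor gives an injection $\iota:J\to S$ with $\nu(m_j)\le\nu_{\iota(j)}$. By \eqref{eq:adj}, these are all equalities, and $\iota$ omits a single index $i_0$, of weight one.

A monomial of weight $d$ containing a variable of weight $d$ is linear in it and contains no other variable of $S$. A covering choice must therefore spend the binomials of highest weight on the variables of that weight, and so on downwards. One variable of weight one is left over.

For the same reason the square matrix is block triangular, and its diagonal blocks are incidence matrices of graphs with one vertex deleted. It is nonsingular, since $L_e^\perp\cap\R^S=\R\nu$. So the graphs are trees, and the equations can be solved successively.
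\end{proof}

For a branch $B$, let $S_B$ be the set of $i$ such that $x_i$ vanishes on a leaf of $B$. Every variable vanishes on some leaf of $T$.

\begin{lemma}\label{lem:unc}
If $B$ is a branch at $e$, then $S_B$ is uncoverable at $e$. In particular, so is $[n]$.
\end{lemma}
\begin{proof}
At the first node of $B$, a choice of monomials at $e$ is also a choice on another side. Continue in this way to a leaf and apply Lemma~\ref{lem:leaf}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $e$ be on side $3$ of $u$, and let $\nu$ span an extreme ray of $\Pi_e$ with uncoverable support $S$.
\begin{enumerate}[\rm(i)]
\item If $\nu(m_1)>0$, then $\nu=\rho_1+\rho_2$, where $\rho_1,\rho_2$ span the two extreme rays of $\Pi_u\cap\R^S$ and $\rho_k(m_k)=0$.
\item If moreover $\nu(m_3)<\nu(m_1)$, then, after possibly exchanging $1$ and $2$, we have $\rho_1(m_3)=0$. The branches leaving $u$ through sides $2$ and $1$ have directions $\rho_1$ and $\rho_2+r\rho_1$ with $0\le r<1$. Both directions have uncoverable support.
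\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $k=1,2$, the set $S\setminus\supp m_k$ is uncoverable for the binomials of $u$. Lemma~\ref{lem:ker} gives $\rho_k\in\Pi_u$ with uncoverable support inside this set. The face $\Pi_u\cap\R^S$ does not contain $\ell_u$, so it has dimension two and the $\rho_k$ are extreme. They are not proportional, since otherwise $\rho_1,\nu$ would span $L_e^\perp\ni\ell_u$.

(ii) Take $i\notin S$ and write $m_3=rm_1+r'm_2+r''e_i$ in $\Lambda_u\otimes\R$. Applying $\rho_1,\rho_2,\nu,\ell_u$ gives $r,r'\ge0$, $r+r'<1$ and $r''>0$. By Lemmas~\ref{lem:unc} and \ref{lem:ker}, some nonzero $\rho\in\Pi_u$ vanishes on $m_3$. It cannot vanish on the basis $m_1,m_2,e_i$, so we may assume $r'=0$. The directions are now immediate. If $r>0$, the support of the second one is $S$. On side $1$, a choice containing $m_2$ misses a variable of $\supp\rho_2$, and a choice containing $m_3$ misses one of $\supp\rho_1$.
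\end{proof}

\subsection{The anatomy of the tree}

\begin{definition}\label{def:br}
A branch $B$ is \emph{full} if $S_B=[n]$, and \emph{proper} otherwise. It is \emph{simple} if, at each of its nodes, the side facing the initial edge has length one. An edge is \emph{full} if both of its branches are. A node is \emph{central} if all branches leaving it are proper.
\end{definition}

Central nodes play the role of the central faces of \cite{BN1}.

\begin{lemma}\label{lem:anat}
Let $B$ be a branch at $e$.
\begin{enumerate}[\rm(i)]
\item If $B$ is simple and $\sum r_j(m_j-m_j')\in\Z^n$, then $r_j\in\Z$ for every binomial involving a variable of $S_B$.
\item If $B$ is proper, then it is simple and $\supp\nu_B=S_B$.
\item Parallel branches are proper, and their direction vanishes on the two monomials of their side.
\item If $e$ is full, then $\Z^n/L_e$ is torsion free and no proper subset of $[n]$ is uncoverable at $e$.
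\item If no edge is full, there is a central node.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a leaf, use Lemma~\ref{lem:leaf}. Otherwise, the binomial taken from the first trinomial has an integral coefficient, since its side has length one. Subtract this term and apply induction to the next branches.

(ii) A nonsimple branch contains a copy of the opposite branch, so it is full. If $B$ starts at $u$, a positive combination of the directions of the next branches lies in $\Pi_e$ and is negative on $m_3-m_1$. By induction its support is $S_B\neq[n]$, so it is $\nu_B$.

(iii) A parallel branch is smaller than its opposite branch, hence simple. Its side has length $t>1$, so some integral combination has coefficient $1/t$ at the binomial of that side. By (i), this binomial involves no variable of $S_B$.

(iv) Both branches are simple, since otherwise a branch containing $e$ would be parallel and full. So (i) gives the first claim. By Lemma~\ref{lem:ker}, a proper uncoverable set would give one of the two branches a direction with uncoverable support $S\ne[n]$. Repeated use of Lemma~\ref{lem:step}(ii) shows that all its leaves have support in $S$, a contradiction.

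(v) From a noncentral node, move into a full branch. This walk never turns back and never reaches a leaf.
\end{proof}

\section{The semigroup of a proper branch}\label{s:semi}

\subsection{Two lemmas}

Fix $r$ binomials with independent differences, spanning a lattice $L$. Call $S\subset[n]$ \emph{toric} if the zero set $W$ of the $x^{m_j}-x^{m'_j}$ in $\Spec\C[A_S]$ equals the closure $W_0$ of its part in the torus. Then the equations define a reduced complete intersection. Its ring is the semigroup ring of the image of $A_S$ in $\Z^n/L$, which is thus Cohen--Macaulay. Subsets of toric sets are toric.

\begin{lemma}\label{lem:conn}
Let $S$ be the support of some $\nu\in L^\perp\cap\R^n_{\ge0}$. If the extreme rays of $L^\perp\cap\R^S_{\ge0}$ have toric supports, then $S$ is toric.
\end{lemma}
\begin{proof}
The flow of $\nu$ retracts $W$ to the group $W\cap\{x_S=0\}$. Its character group is $\Z^{[n]\setminus S}/L'$, where $L'$ is spanned by some of the given differences. The torsion of this group injects into $\Z^n/L$, so every connected component of $W$ meets $W_0$.

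If $W\ne W_0$, the union $W_1$ of the other irreducible components therefore meets $W_0$. A germ defined by $r$ equations in a smooth $n$-fold cannot be disconnected by removing a subset of dimension less than $n-r-1$ \cite[XIII.2.1]{SGA}. So $W_0\cap W_1$ contains an orbit of codimension one in $W_0$. The variables vanishing on this orbit form the support of an extreme ray, and that support is not toric.
\end{proof}

\begin{lemma}\label{lem:tr}
Let the triangle of $u\subset E_v$ not be big, and let $c_k$ be the function of a branch leaving $u$ through side $k$. If $t_k>1$, assume that $c_k$ is the indicator of a set stable under adding $m_k-m_i$, $i\ne k$. If $t_3=1$, the branch $B$ entering $u$ through side $3$ satisfies
\begin{equation}\label{eq:tr}
c_B(p)=\sum_{i\in\Z}c_1(p_i)\bigl(c_2(p_i)-c_2(p_{i-1})\bigr),\qquad p_i=p+i(m_2-m_1).
\end{equation}
For any $t_3$, with $p,q$ running through $\Lambda_u$,
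\begin{equation}\label{eq:three}
z_v(a)=\sum_{\ell_u(p)=a}(c_1c_2c_3)(p)-\!\!\sum_{\ell_u(q+m_1)=a}\!\!c_1(q+m_2)c_2(q+m_3)c_3(q+m_1).
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:tr} is symmetric in $1,2$, so let $t_1=1$. The heights over sides $1,2$ are then $t_2,1$. The factors $\Delta$ of side $2$ have the product $\sum_i(c_2(p_i)-c_2(p_{i-1}))t^{it_2}$; if $t_2>1$, each factor is a monomial. On side $1$, the coefficient of $t^{-it_2}$ in $\Delta/(1-t)$ is $c_1(p_i)$. This proves \eqref{eq:tr}. Formula \eqref{eq:three} is symmetric in $1,2,3$, so we may assume $t_3=1$ and use \eqref{eq:pair}.
\end{proof}

\subsection{Removing proper branches}

\begin{prop}\label{prop:semi}
Let $B$ be a proper branch at $e$. Then $S_B$ is toric for the binomials of $e$, and for those of either node on $e$. The function $c_B$ is the indicator of $A_{S_B}+L_e$.
\end{prop}
\begin{proof}
Put $S=S_B$. The claim for a node follows from that for $e$. Indeed, a component outside the torus would have dimension at least $3$. It meets the zero set of the last binomial of $e$: use the torus action if both monomials are nonzero on it, and the flow of $\nu_B$ otherwise. The zero set for $e$ would then have dimension at least $2$ outside the torus.

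For a leaf, the proposition follows from Lemma~\ref{lem:leaf}. Otherwise let $B$ enter $u$ through side $3$, and use induction and Lemma~\ref{lem:step}. The supports of $\rho_1,\rho_2$ are toric for $u$, so $S$ is toric for $u$ by Lemma~\ref{lem:conn}. On each boundary divisor of this threefold, exactly one of $x^{m_1},x^{m_2}$ vanishes. So $S$ is toric for $e$.

Put $U_k=A_{\supp\rho_k}+L_u$. The Cohen--Macaulay property gives $A_S+L_u=U_1\cap U_2$. By induction, $c_2$ is the indicator of $U_1$, and $c_1$ is that of $(U_1\cap U_2)+\Z(m_2-m_3)$. Lemma~\ref{lem:tr} applies by Lemma~\ref{lem:anat}(iii). It gives $c_B(p)=c_1(p_i)$, where $i$ is least with $p_i\in U_1$.

Now $p_i+k(m_2-m_3)\in U_1$ exactly for $k\ge0$, so $c_1(p_i)=1$ if and only if $p_i\in U_2$. Since $U_2$ is stable under adding $m_1-m_2$, this holds if and only if $p+\Z(m_2-m_1)$ meets $U_1\cap U_2$.
\end{proof}

In particular, the assumption on $c_k$ in Lemma~\ref{lem:tr} always holds.

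\begin{cor}\label{cor:red}
If $I\subset\V$ is connected and nonempty and all components of its complement are proper branches, then $\s-p_g=q_I-h_I$.
\end{cor}
\begin{proof}
Add the vertices one at a time. The monomials $x^p$, $p\in A_{S_B}$, have no poles on the leaves of $B$, so Proposition~\ref{prop:add}(ii) applies at every step.
\end{proof}

\section{Case: A central node}\label{s:central}

Let $u\subset E_v$ be central, and put $d=\ell_u(m_1)$. By Lemma~\ref{lem:anat}(i), $\Lambda_u=\Z^n/L_u$. Let $A\subset\Lambda_u$ be the image of $\N^n$, and let $N(a)$ be the number of its points of weight $a$.

\subsection{The polygon and the Hilbert function}

\begin{block}\label{bl:poly}
The section of the cone over $A$ at weight $d$ is a polygon containing the triangle. Let $\{i,j,k\}=\{1,2,3\}$, and let $\nu_k$ be the direction leaving through side $k$. If $\nu_k(m_i)=0$, this side lies on the boundary of the polygon, and we put $\rho_{ki}=\rho_{kj}=\nu_k$. Otherwise Lemma~\ref{lem:step}(i) gives $\nu_k=\rho_{ki}+\rho_{kj}$ with $\rho_{ki}(m_i)=0$, and the part of the polygon beyond side $k$ is a triangle. So the $\rho_{ki}$ define all sides of the polygon. By Proposition~\ref{prop:semi} and Lemma~\ref{lem:conn}, $\C[A]$ is a complete intersection.

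Let $U_{ki}\subset\Lambda_u$ be the image of $A_{\supp\rho_{ki}}$. It is stable under adding $A$ and $-m_i$. The list
\begin{equation}\label{eq:list}
U_{13},\ U_{23},\ U_{21},\ U_{31},\ U_{32},\ U_{12}
\end{equation}
goes once around the polygon, possibly with consecutive repetitions. The local cohomology of $\C[A]$ is computed by the complex of its localizations at the faces \cite[6.2.5]{BH}, and it vanishes below degree $3$. Hence $A=\bigcap U_{ki}$, and the entries of \eqref{eq:list} missing a given point form a cyclic interval. As before, $c_k$ is the indicator of $(U_{ki}\cap U_{kj})+\Z(m_i-m_j)$.
\end{block}

\begin{prop}\label{prop:defect}
We have $\s-p_g=\sum_{a\le\kappa_v}\bigl(z_v(a)-N(a)+N(a-d)\bigr)$.
\end{prop}
\begin{proof}
Every side of the polygon contains some $m_k$, so $\C[A]/(x^{m_1}+x^{m_2}+x^{m_3})$ is an integral complete intersection. So is its deformation given by the $\ell_v$-initial forms in \ref{bl:T}, for small $s$. For the original coefficients, the zero set in the torus is again connected and has the same degree. By B\'ezout's inequality there is no other component. So the $\ini_{\ell_v}f_j$ are a regular sequence generating a prime ideal. The weight filtration on $\cO_{X,0}$ is therefore that of $\ord_{E_v}$, and its graded pieces have dimension $N(a)-N(a-d)$. Apply Corollary~\ref{cor:red} to $I=\{v\}$.
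\end{proof}

\subsection{Counting lattice points}

The cancellation below corresponds to the case of three arms in \cite[Section 7]{Sig}.

\begin{lemma}\label{lem:small}
If the triangle is not big, then $z_v(a)=N(a)-N(a-d)$.
\end{lemma}
\begin{proof}
The sums in \eqref{eq:three} count two finite sets $F,F'$, which contain the points of $A$ of weights $a$ and $a-d$ respectively. If $c_k(p)=1$, then $p+r(m_j-m_i)\in U_{ki}\cap U_{kj}$ for some $r$. Distinguishing $r\le0$ and $r\ge1$, we find
\begin{equation}\label{eq:union}
p,\ p-m_i\in U_{ki}\cup U_{kj}.
\end{equation}
So, for a point of $F$ or $F'$ outside $A$, all entries of \eqref{eq:list} missing it have the same second index. Call this index its type.

Suppose that $\ell_u(p)=a$, $c_1(p)=c_2(p)=1$ and $p\notin U_{13}\cap U_{23}$. By \eqref{eq:union} for $k=1,2$ and the interval property, both $p$ and $p-m_3$ lie in $U_{31}\cap U_{32}$. So $p\in F$ and $p-m_3\in F'$, both of type $3$. All points of type $3$ arise in this way, and so they cancel. The same holds for types $1$ and $2$.
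\end{proof}

\begin{lemma}\label{lem:big}
Suppose that the triangle is big. Then $|H_1(M,\Z)|$ is even. If $n\le4$, then $z_v(a)=N(a)-N(a-d)$.
\end{lemma}
\begin{proof}
The branches $B_i\ni v_i$ of $G\setminus v$, and the leaves on $E_v$, come in isomorphic pairs. Take $p$ with $\ell_v(p)=1$. Then $b_v-\sum\theta_{B_i}$ is the sum of the numbers $\ell_{v_i}(p)-\theta_{B_i}$ and the orders of $x^p$ on these leaves. Since $\theta_{B_i}\det B_i\in\Z$, the order $|H_1(M,\Z)|=(b_v-\sum\theta_{B_i})\prod|\det B_i|$ is even.

By Lemma~\ref{lem:anat}(iii), the polygon equals the triangle. Write $\Delta_k$ for $\Delta_{B,p}$ on side $k$, where now $\ell_v(p)=a$. By \eqref{eq:zv} and \ref{bl:poly},
\begin{equation}\label{eq:big}
z_v(a)=[t^0]\frac{(\Delta_1\Delta_2\Delta_3)^2}{(1-t)^2},\qquad
N(a)-N(a-d)=[t^0]\frac{(1+t)\Delta_1\Delta_2\Delta_3}{(1-t)^2}.
\end{equation}
Let $n\le4$. Each of the three extreme rays of $A$ contains a variable, and there is at most one further variable. So two rays, say those of $m_2$ and $m_3$, contain just one. One of the two sides $[m_2,m_k]$ has no variable in its interior. By Lemma~\ref{lem:anat}(i), $(m_2-m_k)/2$ is an integral combination of the variables on that side. Hence $m_2/2\in A$, and likewise $m_3/2\in A$.

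It follows that $\Delta_2\Delta_3$ is a monomial. Since $c_1$ is monotone under $m_1-m_2$, which has height two, we get $\Delta_1\Delta_2\Delta_3=(t^r+t^{r'})/(1+t)$ with $r+r'$ odd. The two coefficients in \eqref{eq:big} then agree.
\end{proof}

\section{Case: A full edge in $\C^4$}\label{s:chain}

In this section $n=4$ and $T$ has a full edge. The variables are called $x,y,z,w$.

\subsection{The chain}

\begin{block}\label{bl:mu}
Let $e$ be full. By Lemmas~\ref{lem:unc} and \ref{lem:anat}(iv), each of the four choices of monomials misses exactly one variable, and these variables are distinct. So the binomials are $(a,a')$ from $f_1$ and $(b,b')$ from $f_2$, with supports
\[ a:\{x,z\},\qquad a':\{y,w\},\qquad b:\{x,w\},\qquad b':\{y,z\}. \]
Let $d_1,d_2\in\Lambda_e=\Z^4/L_e$ be the classes of $a,b$. Put $d_J=\sum_{j\in J}d_j$ and $\kappa=d_1+d_2-\one$, in agreement with \eqref{eq:adj}.

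A nonzero $\mu\in L_e^\perp$ vanishing on $d_1$ or on $d_2$ is, up to sign, positive on $x,y$ and negative on $z,w$. We reserve the letter $\mu$ for vectors with these signs. Thus $d_1,d_2$, and so their sum, separate $x,y$ from $z,w$. For each $J\subset\{1,2\}$ we can therefore choose $\mu$ with $\mu(d_J)=0$. The \emph{forward} direction of $e$ is the ray of $\Pi_e$ reached by moving along $\mu$.
\end{block}

\begin{block}
Suppose that the forward node of $e$ has the trinomial $(a,a',a'')$; the case of $f_2$ is symmetric. By Lemma~\ref{lem:unc}, $\supp a''$ lies in $\{x,z\}$, $\{y,w\}$, $\{x,y\}$ or $\{z,w\}$. Also $\mu(a'')<0$ if $\mu(d_1)=0$. Up to symmetry, there are two possibilities.
\begin{enumerate}[(i)]
\item \emph{Inner node}: $\supp a''=\{y,w\}$, with $a''_y<a'_y$ and $a''_w>a'_w$. The edge $(a,a'')$ is full, by Lemma~\ref{lem:unc}, and leads forward. The branches on the side $(a',a'')$ are proper, with $S_B=\{x,z\}$.
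\item \emph{Last node}: $\supp a''\subset\{z,w\}$. On the side $(a',a'')$ the set $\{x,y,z\}$ is uncoverable, so the outgoing branches are proper. The ray supplied by Lemma~\ref{lem:ker} is their direction. Otherwise Lemma~\ref{lem:step}(ii) would give a nonzero vector of $\Pi_u$, supported in $\{x,y,z\}$, vanishing on $a$, and there is none. The same holds for $(a,a'')$ and $\{x,y,w\}$.
\end{enumerate}
Arguing backwards as well, we see that the full edges form a chain with nodes $u_1,\dots,u_r$. Their weights satisfy, for any $\mu$ of the edge $u_su_{s+1}$,
\begin{equation}\label{eq:fwd}
\ell_{s+1}\in\R_{>0}\ell_s+\R_{\ge0}\mu .
\end{equation}
On each edge, let $c^+,c^-$ be the functions of the forward and backward branches, and put
\[ k(\lambda)=\sum_{J\subset\{1,2\}}(-1)^{|J|}\,\#\{q\in\N^4\mid q+d_J=\lambda\text{ in }\Lambda_e\}. \]
For a family $F$ of functions $F_s$ on the lattices of the edges $u_su_{s+1}$, write
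\[ \langle F\rangle=\sum_{\ell_1(\lambda-\kappa)\le0}F_1(\lambda)+\sum_{s=1}^{r-1}\ \sum_{\ell_s(\lambda-\kappa)>0\ge\ell_{s+1}(\lambda-\kappa)}F_s(\lambda). \]
Let $I$ be the path of $G$ from the vertex of $u_1$ to that of $u_r$. Then \eqref{eq:pair} and Proposition~\ref{prop:add}(i) give $q_I=\langle c^-c^+\rangle$.
\end{block}

\subsection{The analytic count}

\begin{prop}\label{prop:h}
We have $h_I=\langle k\rangle$.
\end{prop}
\begin{proof}
Discard repetitions among the $\ell_s$. For $i\in\{x,y\}$ and $j\in\{z,w\}$, take the cones generated by
\[ (\ell_s,\ell_{s+1},e_i,e_j),\qquad(\ell_1,e_i,e_z,e_w),\qquad(\ell_r,e_x,e_y,e_j). \]
They subdivide $\R^4_{\ge0}$. Indeed, by \eqref{eq:fwd} we can rescale the $\ell_s$ so that, along the path $\ell$ joining them, $\ell_x,\ell_y$ increase and $\ell_z,\ell_w$ decrease. For $\nu>0$, the numbers $\min_i\nu_i/\ell_i$ and $\min_j\nu_j/\ell_j$ then agree at most once. This point of the path, or else an endpoint, determines the cone containing $\nu$.

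Let $Y\to\C^4$ be the associated modification, and let $\bar X$ be the intersection of the strict transforms of the two hypersurfaces. On each exceptional orbit of dimension two, both equations restrict to initial forms. On each one of dimension one, at least one equation is nonzero. This is read off from $a,a',b,b'$ and the third monomials at $u_1,u_r$. By nondegeneracy, $\bar X$ meets these orbits in finite sets. So $\bar X$ is a normal surface, a complete intersection in the orbifold charts.

The exceptional curves of $\bar X$ are exactly those of the nodes $u_s$. Indeed, any other vertex has its vector strictly between two consecutive $\ell_s$, or in $\R_{>0}\ell_s+(\R^{S_B}_{\ge0}\setminus0)$ for a proper branch $B$ at $u_s$. The strings between the $u_s$ contract to rational singularities, so $h_I=\dim H^0(\omega_X)/H^0(\omega_{\bar X})$. Moreover $H^1(\omega_{\bar X})=0$, by Grauert--Riemenschneider vanishing.

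The Koszul resolution of $\omega_{\bar X}$ has terms $\mathcal G_J$, $J\subset\{1,2\}$. Here $\mathcal G_J$ is the toric divisorial sheaf given by the conditions $p_i\ge0$ and $\ell_s(p+d_J-\kappa)>0$. In degree $p$, its group $H^m$ is the reduced cohomology $\tilde H^{m-1}$ of the subcomplex spanned by the rays whose condition fails \cite[9.1.3]{CLS}.

For $p\notin\N^4$ this complex is contractible. If exactly one of $p_x,p_y$, or exactly one of $p_z,p_w$, is negative, it is a cone. If all four are negative, it is everything. If just $p_x,p_y$ are negative, use \eqref{eq:fwd} with $\mu$ vanishing on $d_1+d_2-d_J$. The failing $\ell_s$ then form a final segment of the path, so the complex is contractible. The case of $p_z,p_w$ is symmetric.

For $p\in\N^4$ the complex is part of the path. Taking Euler characteristics, $h_I$ is the sum over $J$ and $p\in\N^4$ of $(-1)^{|J|}$ times its number of components. Counting each component by its first vertex gives $\langle k\rangle$.
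\end{proof}

\subsection{Tables of signs}

It remains to show that $\langle c^-c^+-k\rangle=0$.

\begin{block}
Let $p\in\Z^4$ represent $\lambda\in\Lambda_e$, and put $p(i,j)=p+i(a-a')+j(b'-b)$ for integers $i,j$. Extend this table to $\frac12\Z^2$ by taking coordinatewise minima of the neighbouring entries. Its entries are the vectors $q$ with $q+d_J=\lambda$, where $J$ records which indices are not integers. The coordinates are monotone:
\[
\begin{array}{c|cccc}
&x&y&z&w\\\hline
i&\nearrow&\searrow&\nearrow&\searrow\\
j&\searrow&\nearrow&\nearrow&\searrow
\end{array}
\]
Write $+$ for $\ge0$ and $-$ for $<0$. Let $\cP$ be the set of $\lambda$ having an entry with signs $(+,+,-,-)$, and $\cQ$ the set having one with signs $(-,-,+,+)$. These sets are disjoint, since in each closed quadrant at an entry of the first kind, one of its signs persists.

A \emph{column} has $i\in\frac12\Z$ fixed, and a \emph{row} has $j$ fixed. Take two coordinates, such as $x,z$ in a column, which vary oppositely. Either both are $+$ at some integral position, or both are $-$ at some position, and these cases exclude each other. In the first case we say that the column satisfies $[xz]$.

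There are integers $i_\pm$ such that $[xz]$ holds exactly for $i\ge i_-$, and $[yw]$ exactly for $i\le i_+$. Put $\alpha(\lambda)=1$ if $i_-\le i_+$, and $0$ otherwise. Similarly, put $\beta(\lambda)=1$ if some row satisfies $[xw]$ and $[yz]$, and $0$ otherwise.

Let $V_{xz}$ be the image of $A_{\{x,z\}}$ in $\Z^4/\Z(b-b')$, and define $V_{yw},V_{xy}$ likewise. Put $\Phi=(V_{xz}\cap V_{yw})\setminus V_{xy}$, and let $p_i$ be the class of $p(i,0)$. A column with $p_i\in\Phi$ contains an entry $(-,-,+,+)$. A column in $[i_-,i_+]$ failing $[zw]$ contains an entry $(+,+,-,-)$. Summing by columns therefore gives
\begin{equation}\label{eq:k}
k(\lambda)=\alpha(\lambda)-\sum_{p_i\in\Phi}(-1)^{2i}\qquad\text{for }\lambda\notin\cP .
\end{equation}
\end{block}

\begin{block}
We use each statement below together with its variants under four symmetries.
\begin{enumerate}[(S1)]
\item Exchanging $x\leftrightarrow y$, $z\leftrightarrow w$ exchanges $a,a'$.
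\item Exchanging $z\leftrightarrow w$ exchanges the two equations, and $\alpha,\beta$.
\item Exchanging $x\leftrightarrow z$, $y\leftrightarrow w$ reverses the chain and exchanges $\cP,\cQ$.
\item The map $\lambda\mapsto\kappa-\lambda$ replaces each entry $q$ by $-\one-q$. It exchanges $\cP,\cQ$ and replaces $\alpha,\beta,c^\pm$ by $1-\alpha$, $1-\beta$, $1-c^\pm$.
\end{enumerate}
The claim on $c^\pm$ holds for all simple branches, by induction from \eqref{eq:adj} and \eqref{eq:tr}.
\end{block}

\subsection{Inner nodes and the last node}

At an inner node, choose the representative $p$ of $\lambda$ so that $i_-=0$, and let $\tau\lambda$ be the class of $p$ on the next edge. The map $\tau$ is a bijection preserving the weight of the node. By \eqref{eq:tr} it preserves $c^+$ and $c^-$. The two tables have the same $x,z$ coordinates and the same columns $0$ and $-\frac12$. So $\tau$ preserves $\alpha$ and commutes with (S4). For $i>0$ it raises $y$ and lowers $w$, and for $i\le-1$ it does the opposite.

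\begin{lemma}\label{lem:inner}
Let $\lambda\notin\cQ$. If $\alpha(\lambda)=1$, then $\tau\lambda\notin\cQ$ and $\alpha(\tau\lambda)=1$. The same holds for $\beta$.
\end{lemma}
\begin{proof}
Let $\alpha(\lambda)=1$, and suppose that the new table has signs $(-,-,+,+)$ at $(i,j)$. If $i\ge-\frac12$, so has the old one. Otherwise $y<0\le z$ at $(-\frac12,j)$. This column fails $[xz]$ and satisfies $[yw]$, so $x<0\le w$ there. Again $\lambda\in\cQ$, a contradiction.

Let $\beta(\lambda)=1$. Take integral positions with $x,w\ge0$ at $(i_1,j)$ and $y,z\ge0$ at $(i_2,j)$. If $i_2<i_1$, then $z,w\ge0$ between them, and $\lambda\notin\cQ$ gives a nonnegative entry there. So we may assume $i_1\le i_2$. Then $x,y\ge0$ between them, and $i_2\ge0$.

If we can take $i_1\le0$, the same positions show that $\beta(\tau\lambda)=1$. If not, then $x<0$ and $y,w\ge0$ at $(0,j)$. Take $j'<j$ with $x,z\ge0$ at $(0,j')$. Since $\lambda\notin\cQ$, column $0$ has a nonnegative entry between $j'$ and $j$. So $\alpha(\lambda)=\beta(\tau\lambda)=1$.

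It remains to show $\tau\lambda\notin\cQ$ when $\alpha(\lambda)=0$. Then $i_1\le0$, and the new table has no nonnegative entry. So it has signs $(+,+,-,-)$ somewhere between $(i_1,j)$ and $(i_2,j)$, and $\tau\lambda\in\cP$.
\end{proof}

\begin{lemma}\label{lem:last}
Let the last node have the trinomial $(a,a',a'')$ and weight $\ell$. On the last edge:
\begin{enumerate}[\rm(i)]
\item If $\lambda\notin\cQ$ and $\alpha(\lambda)=1$, then $c^+(\lambda)=1$. If $\lambda\notin\cP$ and $\alpha(\lambda)=0$, then $c^+(\lambda)=0$.
\item The sum of $c^+-k$ over the points of $\cQ$ of any given weight is zero.
\item If $\lambda\notin\cP$, $\beta(\lambda)=0$ and $c^+(\lambda)\ne0$, then $\ell(\lambda-d_2)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:semi}, the functions $\gamma,\gamma'$ of the other two sides are the indicators of
\[ (V_{xy}\cap V_{xz})+\Z(a'-a'')\qquad\text{and}\qquad(V_{xy}\cap V_{yw})+\Z(a-a''). \]
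Put $\bar p_i=p_i$ for integral $i$, and $\bar p_i=p_i+a''$ otherwise. For integral $i$ we have $\gamma(\bar p_{i+1/2})=\gamma(p_i)$ and $\gamma'(\bar p_{i-1/2})=\gamma'(p_i)$. So \eqref{eq:tr} reads $c^+(\lambda)=\sum_i(-1)^{2i}(\gamma\gamma')(\bar p_i)$.

Let $\alpha(\lambda)=1$. If $i>i_+$ is an integer and $\gamma'(p_i)=1$, then $p_i-a\in V_{xy}$, because $p_i\notin V_{yw}$. Also $p_i-a\in V_{xz}$, so the terms $i$ and $i-\frac12$ cancel. The terms with $i<i_-$ cancel likewise. Hence
\begin{equation}\label{eq:cplus}
c^+(\lambda)=1+\sum_{p_i\in\Phi}(-1)^{2i}\bigl((\gamma\gamma')(\bar p_i)-1\bigr).
\end{equation}
With (S4), this proves (i).

By (i), \eqref{eq:k} and \eqref{eq:cplus}, the sum in (ii) is
\[ \#\{p\in\Phi\mid(\gamma\gamma')(p)=1\}-\#\{q\in\Phi\mid(\gamma\gamma')(q+a'')=1\}, \]
where $p$ and $q+a''$ have the given weight. These sets are finite: the coordinates along $a-a''$ and $a'-a''$ are bounded below, and a positive combination of them is bounded above outside $V_{xy}$. If $q\in\Phi$, then $q+a''\in\Phi$. Conversely, if $p\notin V_{xy}$ and $(\gamma\gamma')(p)=1$, then $p-a''\in V_{xz}\cap V_{yw}$. This proves (ii).

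In (iii), we have $\alpha(\lambda)=1$ by (i), and there is no nonnegative entry. So $p_i\in\Phi$ for all $i\in[i_-,i_+]$. By \eqref{eq:cplus}, one of these has $(\gamma\gamma')(\bar p_i)=1$.

We claim that $a''_z<a_z$. There are an entry $p$, at an integral position of column $\lfloor i\rfloor$, and an integer $h$ such that $p+h(a'-a'')$ has $x,y,z\ge0$. Since $p_x\ge0$, we have $p_y<0\le p_w$ and $h>0$. If $a''_z\ge a_z$, then $p+h(a'-a)$ has $y,z\ge0$, so $\beta(\lambda)=1$. This proves the claim. By (S1), also $a''_w<a'_w$.

Since $\bar p_i\in\Phi$, it is the class of $q+b$ for some $q$ with signs $(-,-,+,+)$, and $\ell(q)=\ell(\lambda-d_2)$. Some vector $q+b+j(b'-b)+h(a'-a'')$ has $x,y,z\ge0$. Its $x$ coordinate forces $j\le0$. Then $q_y\ge-ha'_y$, $h>0$ and $q_z\ge ha''_z$. As $\ell(a')=\ell(a'')$,
\[ \ell_yq_y+\ell_zq_z\ge h(\ell_za''_z-\ell_ya'_y)=h\,\ell_w(a'_w-a''_w)>0 . \]
By (S1), also $\ell_xq_x+\ell_wq_w>0$. This proves (iii).
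\end{proof}

\subsection{The comparison}

\begin{lemma}\label{lem:lin}
On every edge, $c^-c^+$ equals $c^+$ on $\cQ$, $c^-$ on $\cP$, and $k$ elsewhere.
\end{lemma}
\begin{proof}
Off $\cP\cup\cQ$ we have $k=\alpha=\beta$ by \eqref{eq:k}. Lemmas~\ref{lem:inner} and \ref{lem:last}(i) show that $c^\pm$ have this value too.

By (S3), it remains to exclude a $\lambda\notin\cP$ with $c^+\ne0$ and $c^-\ne1$. Transport it along the whole chain by $\tau^{\pm1}$. By Lemma~\ref{lem:inner}, off $\cP$ a value $0$ of $\alpha$ or $\beta$ propagates forwards, a value $1$ propagates backwards, and in each case we stay off $\cP$.

By (S2), assume that the last trinomial belongs to $f_1$. Lemma~\ref{lem:last}(i) forces $\alpha=1$. Applied at $u_1$, it then forces the first trinomial to belong to $f_2$, and $\beta=0$. So $\lambda$ stays off $\cP$ on all edges, and the same argument gives $\alpha=1$, $\beta=0$ on each of them.

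Lemma~\ref{lem:last}(iii) gives $\ell_r(\lambda-d_2)\ge0$. Its variant at $u_1$, applied to $\kappa-\lambda$, gives $\ell_1(\kappa-\lambda-d_1)\ge0$, hence $\ell_1(\lambda-d_2)<0$. On each edge $p_{i_-}\in\Phi$, so $\lambda-d_2$ has a representative with signs $(-,-,+,+)$. By \eqref{eq:fwd}, $\ell_s(\lambda-d_2)<0$ for all $s$, a contradiction.
\end{proof}

\begin{prop}\label{prop:chain}
If $n=4$ and $T$ has a full edge, then $p_g=\s$.
\end{prop}
\begin{proof}
Let $D^+=(c^+-k)1_\cQ$ and $D^-=(c^--k)1_\cP$. By Corollary~\ref{cor:red}, Proposition~\ref{prop:h} and Lemma~\ref{lem:lin}, we have $\s-p_g=\langle D^+\rangle+\langle D^-\rangle$.

We first show that, at an inner node, the sum of $D^+$ over a given weight is the same on both edges. Put $\Psi=(\Phi+a)\setminus\Phi$ and normalize $i_-=0$. Pairing the columns $i$ and $i-\frac12$ in \eqref{eq:k}, we get
\[ D^+(\lambda)=\bigl((c^+-\alpha)1_\cQ\bigr)(\lambda)+1_\Phi(p_0)-\#\{i\in\Z\mid p_i\in\Psi\}. \]
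The points of $\Psi$ have representatives with $x,y$ bounded and $z,w$ bounded below. So there are finitely many of each weight, and the last term has the same sum on both edges. The middle term is preserved by $\tau$.

So is the first term, since $c^+=\alpha$ whenever just one of $\lambda,\tau\lambda$ lies in $\cQ$. Indeed, by Lemma~\ref{lem:inner} and its variants, $\alpha(\tau\lambda)=\beta(\tau\lambda)=0$ if only $\tau\lambda$ lies in $\cQ$, and $\alpha(\tau\lambda)=\beta(\tau\lambda)=1$ if only $\lambda$ does. These values propagate to the last node, where Lemma~\ref{lem:last}(i) applies.

Next, let $\lambda=q+d_J$, where $q$ has signs $(-,-,+,+)$. Choosing $\mu$ to vanish on $d_1+d_2-d_J$, we get $\mu(\lambda-\kappa)=\mu(q+\one)<0$. So on $\cQ$, the inequality $\ell_s(\lambda-\kappa)\le0$ implies $\ell_{s+1}(\lambda-\kappa)\le0$. Hence $\langle D^+\rangle$ telescopes to the sum of $D^+$ over $\ell_r(\lambda-\kappa)\le0$ on the last edge. This is zero by Lemma~\ref{lem:last}(ii).

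Symmetrically, on $\cP$ the inequality $\ell_s(\lambda-\kappa)>0$ implies $\ell_{s+1}(\lambda-\kappa)>0$. So only the first sum in $\langle D^-\rangle$ remains. It vanishes by Lemma~\ref{lem:last}(ii) at $u_1$.
\end{proof}

\section{Proof of the main results}\label{s:end}

\subsection{The equalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}, I and II]
I. For $n=3$, the single binomial of an edge has an uncoverable set with at most two elements, so no edge is full. For $n=4$, a full edge is covered by Proposition~\ref{prop:chain}. In all other cases there is a central node, and we apply Proposition~\ref{prop:defect} with Lemmas~\ref{lem:small} and \ref{lem:big}.

II(a). Exactly one leaf has $x_i=0$. The adjacent node is therefore central. The leaf has no parallel, so the triangle is not big, and Lemma~\ref{lem:small} applies.

II(b). By Lemmas~\ref{lem:anat}, \ref{lem:small} and \ref{lem:big}, it suffices to show that $[n]$ is never a minimal uncoverable set for a triangular list of binomials. We have seen this for $n=3$. Let $n>3$ and suppose that it is minimal. Then $x_n$ occurs in exactly one monomial $m$, which belongs to the last binomial. If $m$ involved another variable $x_i$, a covering of $[n]\setminus i$ would cover $[n]$. So $m$ is a power of $x_n$, and $[n-1]$ is minimal uncoverable for the other binomials. This is excluded by induction.
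\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:susp}]
We use the reembedding of the plane described in \cite{CPS}. Take an embedded resolution of $g=g_1\cdots g_r$ whose graph has a node and in which the branches meet distinct ends. The end curve theorem \cite{NW} presents $(\C^2,0)$ by a splice type system in which $g_1,\dots,g_r$ are among the coordinates, say $x_1,\dots,x_r$. Splice type systems are Newton nondegenerate complete intersection systems \cite[Theorem 1.1]{CPS}. Adding the equation $z^k=x_1\cdots x_r$ preserves nondegeneracy, since it is a binomial and the only equation containing $z$. The set $X\cap\{x_1=0\}$ is irreducible, so II(a) applies.
\end{proof}

\subsection{The example in $\C^5$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, III]
The surface \eqref{eq:ex} is the fibre product of two double covers of the $(x_1,x_3)$-plane. Their branch curves are reduced and have no common component, so the singularity is isolated.

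Consider a weight for which no initial form is a monomial. If the initial forms contain both $x_4$ and $x_5$, their differentials are independent on the torus. If $x_4$ is absent, they are $x_3^2-x_2$, $x_1^3+x_3^7$ and $x_5^2-x_2^3$, which have independent differences. The case of $x_5$ is symmetric. So the system is nondegenerate.

Blow up with the weights $\ell=(2,2,1,3,3)$. The chart of $x_3$ has the equations $\eta^2=\xi^3+x_3$ and $\zeta^2=(1-\xi)^3+x_3$. It is smooth along the exceptional curve, which has four ordinary cusps there. The two remaining points are smooth on both the curve and the surface. The curve is the bijective image of the conic $\sigma^2+\tau^2=x_3^2$ under $(\sigma^2,\tau^2,x_3,\sigma^3,\tau^3)$. So $M$ is a rational homology sphere.

The node of weight $\ell$ has the semigroup $A=\langle2,3\rangle\times\langle2,3\rangle\times\N$, and its triangle has the vertices $(2,0,0)$, $(0,2,0)$, $(0,0,2)$. It is big, so the node is central by Lemma~\ref{lem:anat}(iii). We have $\kappa_v=14-11=3$. For $p=(0,0,a)$ we get $\Delta_1=\Delta_2=1-t+t^2$ and $\Delta_3=t^{-a}$. Now \eqref{eq:big} gives
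\[
\begin{array}{c|cccc}
a&0&1&2&3\\\hline
z_v(a)&1&5&6&4\\
N(a)-N(a-2)&1&1&2&4
\end{array}
\]
and Proposition~\ref{prop:defect} gives $\s-p_g=8$.
\end{proof}

\end{document}
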